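# A Short Proof of Decidability for Monadic Second-Order Logic with Dynamical Predicates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nieuwveld and Ouaknine proved that the monadic second-order (MSO) theory of $\langle\mathbb N;<,P\rangle$ is decidable when $P$ is the set of non-negative values of a non-degenerate, simple, integer linear recurrence sequence with two dominant roots. We give a short proof of this theorem. Its central step, that the elements of $P$ exhibit every possible pattern of residues, follows from a gap principle and the pigeonhole principle. The argument also shows that the sequence need not be simple.

## 1 Introduction

Büchi [2] showed that the MSO theory of $\langle\mathbb N;<\rangle$ is decidable, and it has been asked ever since which unary predicates can be added without losing decidability. The contraction method of Elgot and Rabin [4] handles the squares, the factorials, and the powers of a fixed integer. Semënov [11] and Carton and Thomas [3] later gave more general criteria, and Berthé *et al.* [1] treated several predicates at once, each arising from a linear recurrence sequence (LRS) with one dominant root.

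An LRS with two dominant roots oscillates, so the order of its values differs from the order of their indices. Nieuwveld and Ouaknine [10, Thm. 1] nevertheless obtained decidability for simple LRS of this kind. We give a shorter proof of their result, which also allows repeated roots.

**Theorem 1.** *Let $\langle u_n\rangle_{n=0}^\infty$ be a non-degenerate integer LRS with exactly two dominant roots, and let $P=\{u_n:n\in\mathbb N\}\cap\mathbb N$. Then the MSO theory of $\langle\mathbb N;<,P\rangle$ is decidable.*

For instance, the theorem applies to $u_n=\operatorname{Re}\big((2+i)^n\big)+2^n$, the running example of [10]. It also applies to $u_n=n\operatorname{Re}\big((2+i)^n\big)$, which is not simple.

The proof passes through the following notion, introduced in [10].

**Definition 2.** Let $\langle p_m\rangle_{m=0}^\infty$ be a sequence of integers, and let $S_M$ be the set of residues modulo $M$ that it takes infinitely often. The sequence is *prodisjunctive* if, for each $M\ge2$, every finite word over $S_M$ occurs infinitely often as a factor of $\langle p_m\bmod M\rangle_{m=0}^\infty$. It is *effectively* prodisjunctive if, moreover, it is computable and from $M$ one can compute $S_M$ and an index beyond which all residues lie in $S_M$.

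**Theorem 3.** *For $P$ as in Thm. 1, the increasing enumeration of $P$ is effectively prodisjunctive.*

For simple LRS this is [10, Thm. 4], and it is where the difficulty lies. Here is the idea of our proof. In the simple case, $u_n$ behaves like a multiple of $\rho^n\sin(n\theta+\phi)$ with $\rho>1$. Consider the offsets $d\ge1$ for which the sine is so small that $u_{n+d}$ falls back to the scale $\rho^n$.

1. These offsets are very far apart: any two of them, $d<d'$, satisfy $d=O(\log^2d')$.
2. For suitable $n$, we can create such offsets $b_1<b_2<\cdots<b_\ell$, with prescribed residues and increasing values $u_{n+b_j}$, such that $\log b_{j+1}=O(b_j)$. By item 1, there is no room for an unwanted offset between two of them.
3. Offsets below $b_1$ are not controlled, but there are fewer than $b_1$ of them. We therefore write the desired pattern $b_1$ times, and one copy survives intact.

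Several ingredients come from [10]: the reduction to prodisjunctivity and then to residues of indices, the idea of placing terms one at a time near zeros of the oscillating factor, and the approximation argument of Lem. 9. That paper also uses Baker's theorem to keep two such near-zeros apart, within an induction on intervals. Gap principles in general are a standard device of Diophantine approximation.

What we add is the observation that the growth rates in items 1 and 2 already exclude unwanted terms, together with the repetition in item 3. This removes the technical core of [10]: the two-sided length estimates for a family of exceptional intervals, the selection of subintervals avoiding them, the inductive proof of a continuous version of the problem, and the passage back to the discrete one. We use no lemma of [10], and no number theory beyond what is quoted there.

Two recent papers consider related questions. Karimov, Nieuwveld, and Ouaknine [5] show that, when the two dominant roots are not repeated, such sequences are rich enough to make the first-order theory of $\langle\mathbb N;+,P\rangle$ undecidable. Vahanwala [12] decides $\omega$-regular properties of the sequence of signs of $u_n$, allowing repeated roots. We have compared proofs in detail only with [10], which contains the only earlier proof of its main theorem known to us.

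## 2 Preliminaries

### 2.1 Automata and Monadic Second-Order Logic

A *deterministic Muller automaton* is a deterministic finite automaton with a family of accepting sets of states. It accepts an infinite word if the set of states visited infinitely often belongs to that family. The *characteristic word* of $P\subseteq\mathbb N$ has a $1$ at the positions in $P$ and a $0$ elsewhere.

**Theorem 4** (Büchi [2], McNaughton [8]). *From an MSO sentence one can compute a deterministic Muller automaton that accepts the characteristic word of $P$ if and only if the sentence holds in $\langle\mathbb N;<,P\rangle$.*

An infinite set $P$ with increasing enumeration $\langle p_m\rangle_{m=0}^\infty$ is *effectively sparse* if from $N$ one can compute an index beyond which $p_{m+1}-p_m>N$. The next proposition is implicit in [10]. We prove it directly, combining contraction [4] with the argument for disjunctive words in [1].

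**Proposition 5.** *If $P\subseteq\mathbb N$ is infinite and effectively sparse, and its increasing enumeration is effectively prodisjunctive, then the MSO theory of $\langle\mathbb N;<,P\rangle$ is decidable.*

*Proof.* By Thm. 4, it suffices to compute which states a given deterministic automaton visits infinitely often on the characteristic word of $P$. Let $Q$ be its set of states and put $M=(|Q|+1)!$. When reading only $0$s, the automaton enters a cycle whose length divides $M$, and after $|Q|$ steps it meets no new state. Hence, for $g>|Q|$, the state reached from $q$ on $0^{g-1}1$ and the set of states visited on the way depend only on $q$ and $g\bmod M$.

Form a finite graph on $Q\times S_M$ as follows. For each vertex $(q,s)$ and each $s'\in S_M$, draw an edge labelled $s'$ to $(q',s')$, where $q'$ is reached from $q$ on $0^{g-1}1$ with $g>|Q|$ and $g\equiv s'-s\pmod M$. Attach to this edge the set of states visited on the way. Let $q_m$ be the state of the automaton just after it reads position $p_m$. From a computable index on, the pairs $(q_m,\,p_m\bmod M)$ form a computable path in the graph. Its sequence of labels contains every word over $S_M$ infinitely often.

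Call a strongly connected component *bottom* if no edge leaves it. There is a word $z$ over $S_M$ which, read from any vertex, enters a bottom component and traverses all of its edges. To build $z$, treat the starting vertices in turn, each time extending the current word so that it does this for one more vertex.

Since $z$ occurs infinitely often, our path enters a bottom component and traverses each of its edges infinitely often. We follow the path until it reaches such a component, and output the states attached to the edges of that component. ∎

### 2.2 Linear Recurrence Sequences

An *integer LRS* is a sequence of integers satisfying $u_{n+D}=c_1u_{n+D-1}+\dots+c_Du_n$, where $c_1,\dots,c_D\in\mathbb Z$ and $c_D\neq0$. We take $D$ minimal. The *characteristic roots* are the roots of $x^D-c_1x^{D-1}-\dots-c_D$, and those of largest modulus are *dominant*. The LRS is *simple* if no root is repeated, and *non-degenerate* if no quotient of two distinct roots is a root of unity. We count dominant roots without multiplicity. Modulo any $M$, the sequence is ultimately periodic, and a period and preperiod are found by waiting for a $D$-tuple of consecutive residues to repeat.

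From now on, $\langle u_n\rangle_{n=0}^\infty$ and $P$ are as in Thm. 1. The two dominant roots cannot both be real, since their quotient would be $-1$. They therefore form a conjugate pair $\lambda,\overline\lambda$. Put $\rho=|\lambda|$ and $\theta=\arg\lambda$. As $\lambda/\overline\lambda$ is not a root of unity, $\theta/\pi$ is irrational. Also $\rho>1$: otherwise all conjugates of the algebraic integer $\lambda$ would lie in the closed unit disc, and $\lambda$ would be a root of unity by Kronecker's theorem [6].

The closed form of an LRS gives
$$u_n=G(n)\lambda^n+\overline{G(n)\lambda^n}+O(R^n),$$
where $1\le R<\rho$ and $G$ is a non-zero polynomial with algebraic coefficients. Let $k=\deg G$, so that $k=0$ for a simple LRS. Isolating the leading term of $G$, we obtain $A>0$ and $\phi\in\mathbb R$ such that, for $n\ge1$,
$$u_n=X_n\big(\sin(n\theta+\phi)+O(1/n)\big),\qquad\text{where } X_n=An^k\rho^n. \tag{1}$$
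In particular $P$ is infinite, because $n\theta$ is dense modulo $2\pi$.

### 2.3 Number Theory

We use three standard consequences of Baker's theory of linear forms in logarithms. The first is a special case of Matveev's bound [7], and the other two are due to Mignotte, Shorey, and Tijdeman [9]. For completeness, App. A derives all three from Matveev's bound.

**Theorem 6.** *There are computable positive constants $c$ and $n_0$ such that:*

- (a) $|\sin(q\theta)|\ge(2q)^{-c}$ *for all integers $q\ge1$;*
- (b) $|u_n|\ge\rho^n\exp(-c\log^2n)$ *for all $n\ge n_0$;*
- (c) $|u_n-u_m|\ge\rho^{n/2}$ *for all $n\ge n_0$ and $m<n$.*

## 3 Proof of the Main Result

In Sec. 3.1 we reduce Thms. 1 and 3 to a statement about residues of indices. Sec. 3.2 contains the two lemmas behind that statement, and Sec. 3.3 proves it.

### 3.1 Reduction to Patterns of Indices

**Proposition 7.** *Let $T,N\ge1$ and $t_1,\dots,t_r\in\{0,\dots,T-1\}$, where $r\ge1$. There are indices $n_1,\dots,n_r\ge N$, with $n_j\equiv t_j\pmod T$ for all $j$, such that $u_{n_1}<\dots<u_{n_r}$ are consecutive elements of $P$.*

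**Lemma 8.** *Proposition 7 implies Thms. 1 and 3.*

*Proof.* By Thm. 6(b), $|u_n|$ tends to infinity effectively, so $P$ and its enumeration are computable. By Thm. 6(c), two distinct terms that differ by at most a given amount have computably bounded indices. Hence $P$ is effectively sparse.

Given $M$, compute $T,N\ge1$ such that $u_{n+T}\equiv u_n\pmod M$ for all $n\ge N$, and put $S=\{u_n\bmod M:N\le n<N+T\}$. Every element of $P$ larger than $u_0,\dots,u_{N-1}$ has its residue in $S$. Conversely, by Prop. 7, every word over $S$ is the sequence of residues of consecutive elements of $P$ with arbitrarily large indices, and hence with arbitrarily large values. So $S_M=S$ and Thm. 3 holds. Theorem 1 then follows from Prop. 5. ∎

### 3.2 An Approximation Lemma and a Gap Principle

Write $\|x\|$ for the distance from $x$ to $2\pi\mathbb Z$. In the rest of Sec. 3, implied constants depend only on the LRS and on $T$.

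The first lemma says that multiples of $\theta$ reach any target after polynomially many steps.

**Lemma 9.** *For each $T\ge1$ there is a constant $C$ with the following property. For all real $x$, all real $Y\ge2$, and all integers $t$, some integer $b\equiv t\pmod T$ satisfies*
$$Y\le b\le Y^{C}\qquad\text{and}\qquad\|b\theta-x\|\le1/Y.$$

*Proof.* Apply the pigeonhole principle to the points $jT\theta$ with $0\le j\le\lceil2\pi Y\rceil$. This gives a positive multiple $q\le7TY$ of $T$ such that $\delta:=\|q\theta\|\le1/Y$. By Thm. 6(a), $\delta\ge|\sin(q\theta)|\ge(14TY)^{-c}$.

Start with the least $b\ge Y$ congruent to $t$, and add $q$ repeatedly. Each addition moves $b\theta$ around the circle by $\delta$, always in the same direction. After at most $2\pi/\delta$ additions we therefore have $\|b\theta-x\|\le\delta$. At that point $b\le Y+T+2\pi q/\delta$, which is at most $Y^C$ for a suitable $C$. ∎

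The second lemma concerns the later terms that fall back to the scale $X_n$. Put
$$E_n=\{d\ge1:|u_{n+d}|\le4X_n\}.$$

**Lemma 10** (Gap principle). *For all sufficiently large $n$:*

- (i) *every $d\in E_n$ satisfies $d=O(\log^2n)$;*
- (ii) *any two elements $d<d'$ of $E_n$ satisfy $d=O(\log^2d')$.*

*Proof.* (i) Theorem 6(b) gives $\rho^{d}\exp(-c\log^2(n+d))\le4An^k$, so $d=O(\log^2(n+d))$. For large $n$ this forces $d\le n$, and hence $d=O(\log^2n)$.

(ii) Since $X_{n+d}\ge\rho^dX_n$, equation (1) gives
$$|\sin((n+d)\theta+\phi)|\le4\rho^{-d}+O(1/n),$$
and likewise for $d'$. By Thm. 6(a) and the inequality $|\sin(x-y)|\le|\sin x|+|\sin y|$,
$$(2d')^{-c}\le|\sin((d'-d)\theta)|=O(\rho^{-d}+1/n).$$
Thus $d=O(\log d')$ or $\log n=O(\log d')$. In the first case we are done, and in the second we apply (i). ∎

### 3.3 Proof of the Main Theorems

By Lem. 8, only Prop. 7 remains to be proved.

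*Proof of Prop. 7.* Let $L\ge N$ be a large integer with $L\equiv t_1\pmod T$. No implied constant below depends on $L$ or $j$. Put $\ell=rL$, extend the pattern periodically so that $t_1\cdots t_\ell=(t_1\cdots t_r)^L$, and set $t_{\ell+1}=0$. For $1\le j\le\ell$, let $a_j=2+j/\ell$.

*Step 1: placing $L$ copies of the pattern.* We choose integers $b_j$ and $n$ so that $u_{n+b_j}$ is close to $a_jX_n$. Let $b_1=L$. Given $b_j$ with $j\le\ell$, put
$$x_j=a_j\rho^{-b_j}-b_j\theta.$$
By Lem. 9 with $Y=\rho^{2b_j}$, choose $b_{j+1}\equiv t_{j+1}\pmod T$ such that
$$\rho^{2b_j}\le b_{j+1}\le\rho^{2Cb_j} \tag{2}$$
and such that, modulo $2\pi$, the number $b_{j+1}\theta$ is within $\rho^{-2b_j}$ of $-x_j$ if $j<\ell$, or of $x_\ell-\phi$ if $j=\ell$. Finally, set $n=b_{\ell+1}$ and $x_{\ell+1}=n\theta+\phi$.

As $L$ is large, (2) gives $b_{j+1}\ge2b_j$. For $j<\ell$ we have $x_{j+1}-x_j=a_{j+1}\rho^{-b_{j+1}}-(b_{j+1}\theta+x_j)$, and therefore
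$$\|x_{j+1}-x_j\|\le4\rho^{-2b_j}.$$
The same bound holds for $j=\ell$ by the choice of $n$. Summing these bounds, which decrease geometrically, gives $\|n\theta+\phi-x_j\|=O(\rho^{-2b_j})$. In other words,
$$(n+b_j)\theta+\phi\equiv a_j\rho^{-b_j}+O(\rho^{-2b_j})\pmod{2\pi}\qquad(1\le j\le\ell).$$
Since $n\ge\rho^{2b_j}$, equation (1) now yields
$$\frac{u_{n+b_j}}{X_n}=\Big(1+\frac{b_j}{n}\Big)^{k}\rho^{b_j}\big(a_j\rho^{-b_j}+O(\rho^{-2b_j})\big)=a_j+O(\rho^{-b_j}).$$
The errors are $O(\rho^{-L})$, whereas the $a_j$ are $1/(rL)$ apart. So, for large $L$,
$$2X_n<u_{n+b_1}<u_{n+b_2}<\dots<u_{n+b_\ell}<4X_n. \tag{3}$$
In particular $b_1,\dots,b_\ell\in E_n$. Note also that $n+b_j\equiv t_j\pmod T$.

*Step 2: $E_n$ has no other element $d\ge L$.* Suppose it has one, and take the largest $j\le\ell$ with $b_j<d$. Then $d=O(\log^2b_{j+1})$. This follows from Lem. 10(ii) if $j<\ell$, and from Lem. 10(i) if $j=\ell$. By (2), we get $d=O(b_j^2)$. Applying Lem. 10(ii) to the pair $b_j<d$ now gives
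$$b_j=O(\log^2d)=O(\log^2b_j).$$
As $b_j\ge L$, this is impossible for large $L$.

*Step 3: one copy survives.* Since $n$ is large, (1) gives $|u_m|\le2X_n$ for all $m\le n$. Every element of $P$ strictly between $2X_n$ and $4X_n$ is therefore of the form $u_{n+d}$ with $d\in E_n$. By Step 2, at most $L-1$ of these elements are not listed in (3).

Cut the list (3) into $L$ blocks of length $r$. The blocks span disjoint intervals, so one of these intervals contains no unlisted element of $P$. The corresponding block consists of consecutive elements of $P$. Its indices are at least $N$ and are congruent to $t_1,\dots,t_r$ modulo $T$, as required. ∎

## 4 Concluding Remarks

The proof of Prop. 7 uses only the approximation (1) and the lower bounds (a) and (b) of Thm. 6. It applies these to $u_n$ itself, and never needs to know that $u_n$ and its dominant part are ordered in the same way. This is why repeated roots cost nothing.

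The restriction to two dominant roots enters through (1). It ensures that a term can be small only when a single angle is close to a multiple of $\pi$, so that two small terms give a good rational approximation to $\theta/\pi$. We do not address the case of three dominant roots, which is raised in [10].

## A Derivation of the Standard Estimates

This appendix is not new, and can be skipped by a reader willing to quote [7, 9], as is done in [10]. All constants in it are computable.

*Proof of Thm. 6.* Let $K\subset\mathbb C$ be a number field that is closed under complex conjugation and contains $\lambda$ and the coefficients of $G$. Let $h$ be the absolute logarithmic Weil height, and put $\gamma=\lambda/\overline\lambda$. Matveev's theorem [7] provides $c_0$ such that
$$|\beta\gamma^n-1|\ge(2n)^{-c_0(1+h(\beta))} \tag{4}$$
whenever $n\ge1$, $\beta\in K$, $|\beta|=1$, and $\beta\gamma^n\ne1$. Taking $\beta=1$ gives (a), since $|\gamma^q-1|=2|\sin(q\theta)|$.

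Fix $j\ge1$. Suppose that $\xi\in K$ has height $O(\log^jn)$ and modulus bounded below by a positive constant. Put $\beta=-\xi/\overline\xi$, so that $h(\beta)\le2h(\xi)$. As $\gamma$ is not a root of unity, $h(\gamma)>0$. For large $n$ we thus have $nh(\gamma)>h(\beta)$, and so $\beta\gamma^n\ne1$. By (4),
$$\big|\xi\lambda^n+\overline{\xi\lambda^n}\big|=|\xi|\,\rho^n\,|\beta\gamma^n-1|\ge\rho^n\exp\big(-O(\log^{j+1}n)\big). \tag{5}$$
This dominates any error term $O(R^n)$. Taking $\xi=G(n)$ and $j=1$ gives (b).

For (c), suppose first that $n-m\ge\log^3n$. Then $|u_m|=O(n^k\rho^{\,n-\log^3n})$, which by (b) is at most $|u_n|/2$ for large $n$. So (c) follows from (b).

Otherwise, put $\xi=G(n)-G(m)\lambda^{m-n}$, so that $u_n-u_m=\xi\lambda^n+\overline{\xi\lambda^n}+O(R^n)$. Here $h(\xi)=O(\log^3n)$. Moreover $|\xi|\ge|G(n)|-|G(m)|/\rho$ is bounded below for large $n$, because $G(m)/G(n)\to1$ uniformly in this range of $m$. Now (5) with $j=3$ gives (c). ∎
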